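\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\V{\mathcal{V}}
\def\Out{\mathrm{Out}}
\def\Aut{\mathrm{Aut}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}

\newtheorem{defini}{Definition}[section]
\newtheorem{prop}[defini]{Proposition}
\newtheorem{lem}[defini]{Lemma}
\newtheorem{cor}[defini]{Corollary}
\newtheorem{thm}[defini]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[defini]{Remark}
\newtheorem{ex}[defini]{Example}

\begin{document}

\title[Regular $1$-factorizations under all large groups]{Regular $1$-factorizations of the complete graph\\ under all large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of deciding which groups of even order act regularly on the vertices of a $1$-factorization of the complete graph goes back to a 1985 theorem of Hartman and Rosa, and has been solved only for special families of groups. We solve it for all sufficiently large groups: the cyclic $2$-groups are the only exceptions. It follows that, for large even $m$, the graph $K_{m\times 2}$ has a $C_4$-factorization regular under any given group of order $2m$ with a central involution.
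\end{abstract}

\maketitle

\section{Introduction}

All groups and graphs considered here are finite. We write $K_v$ for the complete graph on $v$ vertices and $K_{m\times n}$ for the complete multipartite graph having $m$ parts of size $n$. A $1$-\emph{factorization} of a graph is a partition of its edges into perfect matchings. A $C_4$-\emph{factorization} is a partition of its edges into spanning subgraphs whose components are $4$-cycles.

Let $G$ be a group and let $B\subseteq G\setminus\{1\}$ be closed under inversion. The Cayley graph $Cay[G:B]$ has vertex set $G$ and edges $[a,ag]$ with $g\in B$. If $H$ is a subgroup of order $n$ and index $m$, then $Cay[G:G\setminus H]$ is $K_{m\times n}$; for $H=1$ it is the complete graph. A factorization of a Cayley graph is $G$-\emph{regular} if left multiplication by $G$ permutes its factors. The oldest question on regular factorizations of these graphs is the following.

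\begin{quote}
For which groups $G$ of even order $v$ does $K_v$ have a $G$-regular $1$-factorization?
\end{quote}

Hartman and Rosa \cite{HR} answered it for cyclic groups, where the exceptions are the $2$-groups of order at least $8$. Buratti \cite{B} proved that there is no other abelian exception. Positive answers are also known for dihedral groups and groups of twice odd order \cite{BL}, for dicyclic groups \cite{BoR}, for several classes of nilpotent groups \cite{R}, for $2$-groups with elementary abelian Frattini subgroup \cite{Bon}, and for some non-solvable groups \cite{PP1}. For $v\equiv 0\pmod 4$ the general question has remained open; see \cite{R2} for a recent account.

For multipartite graphs, regular $1$-factorizations have been studied under cyclic groups \cite{MaR} and abelian groups \cite{Bog}. Pasotti and Pellegrini \cite{PP2} determined when $K_{m\times n}$ has a cyclic $C_4$-factorization. Most of their $4$-cycles are obtained by doubling the edges of a matching, and so the extension of their theorem to other groups leads back to the question above. Our results are the following.

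\begin{thm}\label{main}
There is an integer $v_0$ with the following property. If $G$ is a group of even order $v\geq v_0$, then $K_v$ has a $G$-regular $1$-factorization if and only if $G$ is not a cyclic $2$-group.
\end{thm}

\begin{thm}\label{C4}
Let $m$ be sufficiently large, let $G$ be a group of order $2m$ and let $H$ be a normal subgroup of order $2$. Then $K_{m\times 2}=Cay[G:G\setminus H]$ has a $G$-regular $C_4$-factorization if and only if $m$ is even.
\end{thm}

We do not compute $v_0$, and we do not settle the question for the finitely many groups of smaller order. The classification of finite simple groups is used only in Lemma \ref{simple}.

The proof looks for a rainbow perfect matching in a $G$-set of size $v-1$. Most orbits are filled by short augmenting paths, and one or two very long orbits take the remaining differences. For these we use Montgomery's distributive absorption \cite{Mo}, following the general plan of the work of M\"uyesser and Pokrovskiy on the Hall--Paige conjecture \cite{MP}. Their theorem concerns the regular action of a group, which is one point too large to be used here. We therefore construct absorbers in coset spaces, by means of a random walk whose steps are squares.

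In Section \ref{sec2} we restate the notion of a starter in terms of $G$-sets and quote the results we need. Section \ref{sec3} fixes the notation and collects some facts on involutions and products. Sections \ref{sec4} and \ref{sec5} deal with orbits having small and large stabilizers, respectively. Groups with a subgroup of index $2$ are treated in Section \ref{sec6}, and all other groups in Section \ref{sec7}. The two theorems are deduced in Section \ref{sec8}.

\section{Preliminaries}\label{sec2}

We shall use the following known cases.

\begin{thm}\label{known}
Let $G$ be a group of even order $v$.
\begin{itemize}
\item[(a)] \cite{HR} If $G$ is cyclic, then $K_v$ has a $G$-regular $1$-factorization if and only if $v$ is not a power of $2$ greater than $4$.
\item[(b)] \cite{B,BL} If $G$ is abelian and not cyclic, or dihedral, or if $v\equiv 2\pmod 4$, then $K_v$ has a $G$-regular $1$-factorization.
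\end{itemize}
\end{thm}

From now on $v=|G|$ and $D$ is the set of elements of $G$ of order greater than $2$. We put $\iota(G)=1-|D|/v$, the proportion of solutions of $g^2=1$. The subgroup generated by the squares is denoted by $G^2$; it is the intersection of the subgroups of index at most $2$. A subset of $G$ is \emph{symmetric} if it is closed under inversion, and a \emph{colour} is a pair $\{g,g^{-1}\}$ with $g\in D$. We identify a set of colours with its union, and $|B|$ always counts group elements.

\begin{defini}
Let $W$ be a subset of a $G$-set and let $B\subseteq G\setminus\{1\}$ be symmetric. We say that $W$ is \emph{matched by} $B$ if there is a bijection $f\colon B\to W$ such that $f(g)=gf(g^{-1})$ for all $g\in B$.
\end{defini}

In other words, $W$ is partitioned into \emph{edges} $\{x,gx\}$, one for each colour $\{g,g^{-1}\}$ in $B$, and \emph{loops}, one for each involution in $B$. The loop of an involution is a point fixed by it. A set of disjoint edges with distinct colours is a \emph{rainbow matching}. The next lemma is Buratti's theory of starters \cite{B} in this language.

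\begin{lem}\label{starter}
If some $G$-set is matched by a set containing $D\cap G^2$, then $K_v$ has a $G$-regular $1$-factorization. Conversely, the set of factors of a $G$-regular $1$-factorization of $K_v$ is matched by $G\setminus\{1\}$.
\end{lem}

\begin{proof}
Add a one-point orbit for each missing involution. For each missing colour $\{g,g^{-1}\}$ add the orbit $G/M$, where $M$ is a subgroup of index $2$ not containing $g$. We get a $G$-set $X$ matched by $G\setminus\{1\}$, through a bijection $f$. Label the edge $[a,ag]$ of $K_v$ by $af(g)$. This is well defined, since $agf(g^{-1})=af(g)$. Each label occurs once at each vertex, so the label classes are $1$-factors, and $G$ permutes them. For the converse, let $f(g)$ be the factor containing $[1,g]$.
\end{proof}

\begin{ex}
Let $G=A_4$ act on two copies of $\{1,2,3,4\}$. Give the edges $\{1,2\}$ and $\{3,4\}$ the colours of $(123)$ and $(234)$ in the first copy, and those of $(124)$ and $(134)$ in the second. This $G$-set is matched by $D$, so $K_{12}$ has an $A_4$-regular $1$-factorization.
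\end{ex}

A group is \emph{generalized dihedral} if all the elements outside some subgroup $A$ of index $2$ are involutions. In this case $A$ is abelian and is inverted by these involutions.

\begin{cor}\label{gendih}
If $G$ is generalized dihedral, then $K_v$ has a $G$-regular $1$-factorization.
\end{cor}

\begin{proof}
If $A$ is cyclic or has odd order, apply Theorem \ref{known}(b) to $G$. Otherwise apply it to $A$: some union of coset spaces $A/A_i$ is matched by $A\setminus\{1\}$. For $\tau\in G\setminus A$, each $A/A_i$ is the restriction to $A$ of the $G$-set $G/A_i\langle\tau\rangle$. Now use Lemma \ref{starter}.
\end{proof}

We need two more tools. The first is a case of a theorem of Molloy and Reed \cite[Theorem 2]{MR}, in the form given in \cite{EGJ}.

\begin{thm}\label{MR}
Let $\Delta$ be large. Suppose that a $3$-uniform hypergraph has maximum degree at most $\Delta$, and that any two vertices lie in at most $\Delta^{1/10}$ edges. Then its edges can be partitioned into at most $\Delta+\Delta^{7/10}\log^5\Delta$ matchings.
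\end{thm}

\begin{lem}[Montgomery]\label{template}
Let $\V$ be a sufficiently large set and let $0\leq b\leq|\V|$. There is a bipartite graph of maximum degree at most $40$, with classes $\X$ and $\Y\sqcup\V$, where $|\X|=3|\V|$, which has a perfect matching between $\X$ and $\Y\cup\V'$ for every $b$-subset $\V'$ of $\V$.
\end{lem}

\begin{proof}
Put $w=|\V|$. Montgomery \cite[Lemma 10.7]{Mo} constructs such a graph with $|\X|=3w$, $|\Y|=2w$, a set of size $2w$ in place of $\V$, and $w$ in place of $b$. Keep $w$ vertices of that set as $\V$, move $w-b$ others to $\Y$, and delete the rest.
\end{proof}

\section{Auxiliary results and notation}\label{sec3}

It is enough to show that there is no sequence of counterexamples to Theorem \ref{main} with $v\to\infty$. So from now on $G$ runs through a sequence of groups of even order $v\to\infty$, and all statements are claimed for large $v$. The symbols $o$ and $O$ refer to this sequence. The letter $c$ denotes a positive constant independent of $v$, whose value may change from one occurrence to the next. We pass to subsequences freely.

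For an irreducible character $\chi$, let $\varepsilon(\chi)=v^{-1}\sum_g\chi(g^2)\in\{0,\pm1\}$ be its Frobenius--Schur indicator. Recall that $\varepsilon(\chi)=1$ exactly when $\chi$ is afforded by a real representation, that $\varepsilon(\chi)=-1$ forces $\chi(1)\geq2$, and that $v\,\iota(G)=\sum_\chi\varepsilon(\chi)\chi(1)$.

\begin{lem}\label{inv}
{\rm(a)} Let $A$ be a normal subgroup of $G$ and let $x^2\in A$. If $xA$ meets $D$, then at least a quarter of $xA$ lies in $D$.

{\rm(b)} We have $\iota(G)\leq\frac12+\frac1{2|G^2|}$. If $G^2$ is not abelian, then $\iota(G)\leq\frac5{12}+\frac1{2|G^2|}$. If $G=G^2$, then $\iota(G)\leq\frac13+\frac1v$.
\end{lem}

\begin{proof}
(a) We may assume that $x^2=1$. For $a\in A$ we have $(xa)^2=1$ if and only if $x$ inverts $a$. It is well known that an automorphism inverting more than three quarters of a group inverts all of it.

(b) Let $\alpha$ and $\beta$ be the sums of $\chi(1)^2/v$ over the characters with $\varepsilon(\chi)=1$ of degree $1$ and $2$, respectively. Then $\alpha=1/|G^2|$ and
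$$\iota(G)\leq\alpha+\frac\beta2+\frac{1-\alpha-\beta}3.$$
The corresponding representations have cyclic or dihedral image, so their kernels contain the derived subgroup of $G^2$. Hence $\alpha+\beta\leq\frac12$ if $G^2$ is not abelian. Moreover $\beta=0$ if $G=G^2$, and $\alpha+\beta\leq1$ in any case.
\end{proof}

The next lemma is an instance of an argument of Gowers \cite{Go}.

\begin{lem}\label{gowers}
Suppose that $G=G^2$ and that $E,A,B\subseteq G$ have size at least $0.49v$. Then $ga\in B$ for at least $v^2/35$ pairs $(g,a)\in E\times A$.
\end{lem}

\begin{proof}
Consider left convolution by the indicator function of $E$, on the real functions on $G$ with mean zero. The squares of its singular values sum to $v|E|-|E|^2\leq v^2/4$. It commutes with right translations, and $G$ has no non-trivial real representation of degree $1$. So each singular value has multiplicity at least $2$, and is at most $v/\sqrt8$. The mean-zero parts of the indicator functions of $A$ and $B$ have norm at most $\sqrt v/2$. Hence the number of pairs is at least $(0.49^3-1/(4\sqrt8))v^2>v^2/35$.
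\end{proof}

\begin{defini}
Let $F$ and $B$ be symmetric subsets of $D$, and let $M$ be a subgroup of index at most $2$.
\begin{itemize}
\item[(a)] $F$ is \emph{mixing for} $M$ if, for some constant $r\geq2$, every element of $M$ is a product of $2r$ elements of $F$ in at least $cv^{2r-1}$ ways.
\item[(b)] $B$ is \emph{rich} if, for some odd constant $\ell\geq3$, the equation $g_\ell\cdots g_1=1$ has at least $cv^{\ell-1}$ solutions in $B$.
\end{itemize}
\end{defini}

\begin{rem}\label{rich}
Both properties survive the deletion of $o(v)$ colours. If $F$ occupies at least $60\%$ of a coset of $M$, then every element of $M$ is a product of two elements of $F$ in at least $|M|/5$ ways, and so $F$ is mixing for $M$. If $B$ contains a set which is mixing for $M$, and $|B\cap M|\geq cv$, then $B$ is rich.

Every rich set contains two disjoint rich sets of size at most $v/1000$. Indeed, assign each colour to each of them with probability $1/2000$, and apply the bounded differences inequality; one colour occurs in $O(v^{\ell-2})$ solutions.
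\end{rem}

\begin{lem}\label{mixing}
Suppose that $|G:G^2|\geq4$ and that $G$ is not generalized dihedral. Put $F=D\setminus G^2$. Then $F$ is mixing for a subgroup $M$, where either $M=G$, or $|G:M|=2$ and $F\cap M=\emptyset$.
\end{lem}

\begin{proof}
By Lemma \ref{inv}(a), at least $v/8$ elements of $F$ lie outside any given subgroup of index $2$. For an irreducible character $\chi$, let $\lambda_\chi\in\mathbb{R}$ be the average of $\chi(g)/\chi(1)$ over $F$. Since $F$ is closed under conjugation, $\sum_\chi\chi(1)^2\lambda_\chi^2=v/|F|\leq8$, and the number of ways of writing $g$ as a product of $2r$ elements of $F$ is
\begin{equation}\label{count}
\frac{|F|^{2r}}v\sum_\chi\chi(1)\chi(g^{-1})\lambda_\chi^{2r}.
\end{equation}

Suppose that $\chi$ is not a real linear character. Applying $1-\cos2\theta\leq4(1\pm\cos\theta)$ to the eigenvalues of each $g\in F$, we get
$$4|F|(1-|\lambda_\chi|)\geq\sum_{g\notin G^2}\Big(1-\frac{\mathrm{Re}\,\chi(g^2)}{\chi(1)}\Big).$$
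The same sum taken over all of $G$ equals $v(1-\varepsilon(\chi)/\chi(1))\geq v/2$. Taken over $G^2$ it is at most $\frac32|G^2|\leq3v/8$, as one sees from the indicators of the constituents of $\chi$ on $G^2$. So $|\lambda_\chi|\leq31/32$.

Now let $\chi\neq1$ be real and linear, with kernel $M'$. The first sentence of the proof gives $\lambda_\chi\leq3/4$. If $F$ meets $M'$, choose a subgroup $A\geq G^2$ of index $2$ in $M'$ such that $F$ meets $M'\setminus A$. Then $|F\cap M'|\geq v/16$ by Lemma \ref{inv}(a), and $\lambda_\chi\geq-7/8$. If $F$ misses $M'$, then $\lambda_\chi=-1$. This happens for at most one $\chi$, since the product of two such characters would have average $1$ on $F$. Let $M$ be the kernel of this character if it exists, and let $M=G$ otherwise.

For $g\in M$ and $r=50$, the sum in \eqref{count} is at least $1-8(31/32)^{98}>1/2$.
\end{proof}

\section{Orbits with small stabilizers}\label{sec4}

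In this section $\Omega=G/T$, where $|T|\leq32$, and $p=(\log v)^{-3}$. An element of $G$ is \emph{tame} if it fixes at most $\sqrt v$ points of $\Omega$. The numbers of fixed points of the elements of $G$ sum to $v$, so at most $\sqrt v$ elements are not tame. If $T$ has exponent $2$, then the elements of $D$ fix no point.

We begin with an almost perfect matching. The correction of weights in the proof is in the spirit of the edge-gadgets of \cite{BKLMO}.

\begin{lem}\label{nibble}
Let $W\subseteq\Omega$ with $|\Omega\setminus W|=o(v)$, and let $B$ be a rich set of tame elements with $|B|=|W|$. Then there is a rainbow matching in $W$, with colours in $B$, which misses at most $v^{0.9}$ points of $W$.
\end{lem}

\begin{proof}
An \emph{arc} is a pair $(x,g)\in W\times B$ with $gx\in W\setminus\{x\}$. It is incident with $x$, with $gx$ and with the colour of $g$. Each $g\in B$ has $(1-o(1))|\Omega|$ arcs; share a weight $1/2$ equally among them. Then each colour has total weight $1$. Each point $x$ has total weight $1+\eta_x$, where $\max|\eta_x|=o(1)$ and $\sum\eta_x=0$.

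A solution of $g_\ell\cdots g_1=1$ in $B$ and a point $x\in W$ define a closed walk $x,g_1x,g_2g_1x,\ldots,x$. For fixed $x$, all the steps of this walk are arcs, except for $o(v^{\ell-1})$ solutions. So, for $x,y\in W$, the set $S_{xy}$ of solutions whose walks at $x$ and at $y$ both consist of arcs has size at least $cv^{\ell-1}$.

Take such a solution. Add $a,-a,a,\ldots,a$ to the weights along its walk at $x$, and add $-a,a,-a,\ldots,-a$ along its walk at $y$. As $\ell$ is odd, this adds $2a$ at $x$, subtracts $2a$ at $y$, and changes the total weight of no other point and of no colour. Do this for every ordered pair $(x,y)$ and every solution in $S_{xy}$, with
$$a=-\frac{\eta_x}{2|W||S_{xy}|}.$$
All points now have total weight $1$. A given arc takes part in $O(v^{\ell-2}|W|)$ of these operations, so its weight changes by $o(1/v)$. Hence the weights are still positive and $O(1/v)$.

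Consider the $3$-uniform hypergraph whose vertices are the points of $W$ and the colours of $B$, and whose edges are the triples incident with an arc. Give each triple the total weight of its arcs, and keep it, independently, with probability $\sqrt v$ times that weight. By Chernoff's bound there is an outcome in which all degrees are $(1\pm v^{-1/5})\sqrt v$. Any two vertices lie in at most $32$ triples. The largest of the matchings given by Theorem \ref{MR} is as required.
\end{proof}

The orbits of $M$ on $\Omega$ are called \emph{sides} in the next proposition.

\begin{prop}\label{spare}
Let $F$ be mixing for $M$, and let $W_0\subseteq\Omega$ have size $O(\sqrt v)$. Assume one of the following:
\begin{itemize}
\item[(a)] $M$ is transitive on $\Omega$;
\item[(b)] there are two sides, $F\cap M=\emptyset$, and $W_0$ is empty or consists of two points of the same side.
\end{itemize}
Then there are a set $W_1\subseteq\Omega\setminus W_0$ of even size and a symmetric set $R\subseteq F$, with $|W_1|\leq|R|=O(pv)$, such that the following holds.

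Let $W_1\subseteq W\subseteq\Omega\setminus W_0$ with $|\Omega\setminus W|=o(v)$, and let $B\subseteq D\setminus R$ be a rich set of tame elements with $|B|=|W|-|W_1|$. In case {\rm(b)} assume also that $W=\Omega\setminus W_0$ and $|B\cap M|\equiv|W_0|\pmod4$. Then $W$ is matched by $B\cup R'$ for some $R'\subseteq R$.
\end{prop}

\begin{proof}
\underline{Step 1: a reservoir.}
Form $V\subseteq\Omega\setminus W_0$ and $R_0\subseteq F$ by taking each point and each colour independently with probability $p$. Note that $|F|\geq cv$. By Chernoff's bound we may assume that $R_0$ and the intersection of $V$ with each side have size between $cpv$ and $2pv$, and that:
\begin{itemize}
\item[(i)] each $x\in\Omega$ is joined to at least $cp^2v$ distinct points of $V$ by edges with distinct colours in $R_0$;
\item[(ii)] for each tame $g\in D$ and each side, $V$ contains at least $cp^2v$ disjoint edges $\{x,gx\}$ with $x$ in that side.
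\end{itemize}
Put $h=2\lceil v^{0.95}\rceil$.

\smallskip\noindent
\underline{Step 2: absorbing points.}
A point is \emph{new} if it is outside $V\cup W_0$ and has not been chosen before. A colour is new if it lies in $F\setminus R_0$ and has not been chosen before. Only $O(pv)$ points and colours will ever be chosen.

For each side, apply Lemma \ref{template} with $\V$ the part of $V$ in that side and $b=|\V|-h$. Identify $\Y$ with a set of new points of the same side. Let $\xi\in\X$ have neighbours $x_1,\ldots,x_a$. Join each $x_i$ to a new point $x_i'$ by an edge with a new colour. The points $x_i'$ lie in one side. Join $x_i'$ to $x_{i+1}'$, for each $i<a$, by a path of length $2r$ whose inner points and colours are new and distinct.

To see that such a path exists, take an element of $M$ sending $x_i'$ to $x_{i+1}'$. It has at least $cv^{2r-1}$ factorizations into $2r$ elements of $F$. Any $2r-1$ factors determine the remaining one, and $r\geq2$. Hence only $O(pv^{2r-1})$ factorizations give a point or a colour which is repeated or is not new.

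Let $P_\xi$ be the resulting path from $x_1'$ to $x_a'$. For every $i$, the edge $\{x_i,x_i'\}$ and alternate edges of $P_\xi-x_i'$ form a rainbow perfect matching of $P_\xi\cup\{x_i\}$.

Let $W_1$ consist of $V$ and all chosen points, and let $R$ consist of $R_0$ and all chosen colours. By Lemma \ref{template},
\begin{itemize}
\item[$(*)$] after the removal of any $h$ points of $V$ from each side, $W_1$ is matched by a subset of $R\setminus R_0$.
\end{itemize}
In particular $|W_1|$ is even and $|W_1|\leq|R|$. In case (b), $W_1$ meets the two sides equally.

\smallskip\noindent
\underline{Step 3: the matching.}
Apply Lemma \ref{nibble} to $W\setminus W_1$ and $B$. Let $U$ be the set of uncovered points of $W\setminus W_1$. Exactly $|U|$ elements of $B$ are unused.

In case (a), use (ii) to place each unused colour of $B$ on an edge inside $V$. Then use (i) to match each point of $U$ to a point of $V$. So far $2|U|\leq h$ points of $V$ are covered. Use (i) again to add edges inside $V$ until exactly $h$ are covered. All this can be done greedily, since $h=o(p^2v)$. Finish with $(*)$.

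In case (b) we have to cover equally many points of $V$ in the two sides. For a set $A$ of points, let $\sigma(A)$ be the number of its points in the first side minus the number in the second. Let $e_i$ be the number of matching edges inside the $i$-th side; these are the edges with colour in $M$. Then
$$\sigma(U)=\sigma(W)-2(e_1-e_2),\qquad |\sigma(W)|=|W_0|.$$
Every solution of an equation $g_\ell\cdots g_1=1$ with $\ell$ odd involves an element of $M$, so $|B\cap M|\geq cv$. Hence $e_1,e_2\geq cv$. Delete $\lceil v^{0.9}\rceil$ matching edges inside each side, and update $U$, $e_1$, $e_2$. This does not change $\sigma(U)$.

The number of unused colours in $B\cap M$ is now $f=|B\cap M|/2-e_1-e_2\geq|\sigma(U)|$. The congruence in the hypothesis gives $f\equiv\sigma(U)/2\pmod2$. So $f=f_1+f_2$ with $f_1,f_2\geq0$ and $f_1-f_2=\sigma(U)/2$. Proceed as in case (a), placing $f_i$ of these colours in the $i$-th side. All other new edges join the two sides. Once $U$ is covered, the numbers of covered points of $V$ in the two sides differ by $2(f_1-f_2)-\sigma(U)=0$. So we can raise both to $h$ and finish with $(*)$.
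\end{proof}

When there are no subgroups of index $2$, the set of colours can be prescribed exactly.

\begin{prop}\label{exact}
Let $|T|=2$. Let $M$ be a subgroup of index at most $2$ which is transitive on $\Omega$ and satisfies $M=M^2$. Let $W_0\subseteq\Omega$ have size $O(\sqrt v)$. Then there is a symmetric set $Z\subseteq D\cap M$ of size $o(v)$ such that $\Omega\setminus W_0$ is matched by every rich set $B$ with $Z\subseteq B\subseteq D$ and $|B|=|\Omega\setminus W_0|$.
\end{prop}

\begin{proof}
By Lemma \ref{inv}(b) and Remark \ref{rich}, $F=D\cap M$ is mixing for $M$. Take $W_1$ and $R$ from Proposition \ref{spare}(a). That proposition always leaves exactly $b=(|R|-|W_1|)/2$ colours of $R$ unused. Apply Lemma \ref{template} with this $b$ and with $\V$ the set of colours of $R$. Identify $\Y$ with a set of further colours in $F$.

\smallskip\noindent
\emph{Claim.} Let $y_1,\ldots,y_a\in F$ with $a\leq40$, and let $O(pv\log v)$ points and colours be forbidden. Then there are a set $A$ of $O(\log v)$ points and a set $C\subseteq F$ of $O(\log v)$ colours, none of them forbidden, such that $A$ is matched by $C\cup\{y_i,y_i^{-1}\}$ for every $i$.
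\smallskip

Assume the Claim. Apply it in turn to the neighbours of each $\xi\in\X$, forbidding $W_0$, $W_1$, $R$, $\Y$ and everything chosen earlier. Let $W_2$ be the union of the sets $A$. Let $Z$ be the union of $R$, $\Y$ and the sets $C$. Then $W_2$ is matched by $Z\setminus R'$ for every symmetric $R'\subseteq R$ of size $|W_1|$. In particular $|Z|=|W_1|+|W_2|$. So Proposition \ref{spare} applies to $\Omega\setminus(W_0\cup W_2)$ and $B\setminus Z$, and the result follows.

We now prove the Claim. Let $g$ be uniformly distributed in $M$. In an irreducible representation with character $\chi\neq1$, the expected value of $g^2$ is the scalar $\varepsilon(\chi)/\chi(1)$. It lies in $[-\frac12,\frac12]$, because $M=M^2$. Put $n=\lceil2\log_2v\rceil$. By Fourier inversion, a product of $n$ independent random squares takes each value in $M$ with probability $(1\pm1/v)/|M|$.

Choose independent uniform \emph{steps} $g_{i,k}\in M$, for $1\leq i\leq a$ and $1\leq k\leq2n$. Define $a$ walks by
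$$u_{i,0}=y_i,\qquad u_{i,k}=g_{i,k}^2u_{i,k-1},$$
and condition on the event $u_{1,2n}=\cdots=u_{a,2n}$. The law of a random square is invariant under conjugation. So the end of an unconditioned walk is still uniform, up to a factor $1\pm1/v$, when any $n$ of its steps are fixed. Therefore:
\begin{itemize}
\item[$(\dagger)$] all the steps of one walk, together with any $n$ steps of each other walk, have a conditional law within a factor $1+o(1)$ of the uniform law.
\end{itemize}
Choose $d\in\Omega$ uniformly and independently. We call the points $u_{i,k}d$ \emph{main} and the points $g_{i,k}u_{i,k-1}d$ \emph{middle}. Each of them is uniform on $\Omega$. So, with probability $1-O(p\log^2v)$, neither $d$ nor any of these points is forbidden. By $(\dagger)$, with the same probability, no step has a forbidden colour and no two steps are equal or mutually inverse.

A given middle point $x=g_{i,k}u_{i,k-1}d$ coincides with $d$, or with another given main or middle point, with probability $O(1/v)$. By $(\dagger)$ we may check this for independent steps. If the other point is $d$ or comes earlier in the same walk, use the uniformity of $g_{i,k}$. If it comes later in the same walk, it has the form $wg_{i,k}x$, where $w$ depends only on later steps, and $x$ is uniform and independent of the steps. If it belongs to another walk, expose that whole walk. Then write $x$ using only the first $n$ steps of walk $i$ if $k\leq n$, and using only the common end and the last $n$ steps if $k>n$. In both cases $g_{i,k}$ occurs exactly once. Similarly, a main point $u_{i,k}d$ with $k>n$ equals $d$ with probability $O(1/v)$.

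It remains to keep the first halves of the walks away from $d$. Let $P$ be the transition matrix of the step $x\mapsto g^2x$ on $\Omega$, and let $\Pi$ be the orthogonal projection onto the constant functions. The symmetric matrix $\sum_{k=1}^n(P^k-\Pi)$ has its eigenvalues in $[-\frac12,1]$. So its off-diagonal entries are at most $3/4$. Now $y_id\neq d$, since $y_i\in D$. Thus the expected number of visits to $d$ in $n$ steps from $y_id$ is at most $3/4+o(1)$. By $(\dagger)$, all the first halves avoid $d$ with probability at least $5^{-40}$.

Hence there is an outcome in which all these requirements hold. Join $u_{i,k-1}d$ to $u_{i,k}d$ whenever they are distinct, in which case $g_{i,k}\in F$. This gives a connected graph on the set of main points. Choose a spanning tree of it. Let $C$ consist of the colours of the steps in the tree. Let $A$ consist of $d$, the main points, and the middle points of the steps in the tree.

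Given $i$, root the tree at $y_id$. Match the middle point of each step of the tree to the end of that step which is farther from the root. Match $d$ to $y_id$. This shows that $A$ is matched by $C\cup\{y_i,y_i^{-1}\}$.
\end{proof}

\section{Orbits with large stabilizers}\label{sec5}

In this section $\Omega$ is a transitive $G$-set of size $t$, with stabilizers of order $s=v/t$. Let $E\subseteq D$ be symmetric. Two distinct points $x,y$ are $E$-\emph{adjacent} if at least five elements of $E$ send $x$ to $y$. At least three colours are then available for the edge $\{x,y\}$.

\begin{lem}\label{ore}
Let $W\subseteq\Omega$ have even size. Suppose that, for every symmetric $E'\subseteq E$ with $|E\setminus E'|\leq t$, each point of $W$ fails to be $E'$-adjacent to fewer than $|W|/2$ other points of $W$. Then $W$ is matched by a subset of $E$.
\end{lem}

\begin{proof}
Take a largest rainbow matching in $W$ with colours in $E$, and let $E'$ be the set of unused elements. Suppose that $x$ and $y$ are uncovered. Each has at least $|W|/2$ neighbours in $W$, and all these are covered. So some matching edge $\{a,a'\}$ has $a$ adjacent to $x$ and $a'$ adjacent to $y$. Replacing it by $\{x,a\}$ and $\{y,a'\}$ enlarges the matching.
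\end{proof}

We shall need to go slightly below density $1/2$.

\begin{lem}\label{half}
Suppose that $G=G^2$, that $t$ is even and that $s\geq10^4$. If $|E|\geq0.499v$, then $\Omega$ is matched by a subset of $E$.
\end{lem}

\begin{proof}
Take again a largest rainbow matching, let $E'$ be the set of unused elements, and suppose that $x$ and $y$ are uncovered. At most $4t$ elements of $E'$ send a given point to a different, non-adjacent point. So every point, together with its neighbours, gives a set of size at least $(|E|-5t)/s\geq0.498t$.

All neighbours of $x$ and of $y$ are covered. Let $A$ consist of $x$ and the partners of the neighbours of $x$. Define $B$ in the same way from $y$. Then $|A|,|B|\geq0.498t$, $x\notin B$ and $y\notin A$. No point of $A$ is adjacent to a point of $B$. Otherwise there would be an augmenting path with at most three new edges, and these could be given distinct unused colours.

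Apply Lemma \ref{gowers} to $E'$ and the preimages of $A$ and $B$ in $G$. It gives at least $vt/35$ pairs $(g,z)\in E'\times A$ with $gz\in B$. On the other hand, there are at most $s|A\cap B|+4t^2$ such pairs. Hence $|A\cap B|>t^2/36$. So $t<36$ and $A\cap B\neq\emptyset$.

Since $t$ is even and $t<36$, every point has at least $t/2-1$ neighbours, and $|A|,|B|\geq t/2$. The neighbours of a point of $A\cap B$ lie in $C=\Omega\setminus(A\cup B)$. It follows that $|C|=t/2-1$ and $A\cup B=A\cup\{y\}=B\cup\{x\}$. Hence no two points of $A\cup B$ are adjacent. Counting the pairs $(g,z)\in E'\times(A\cup B)$ with $gz\in C$, we obtain
$$(t/2+1)(|E'|-s-4t)\leq(t/2-1)|E'|.$$
Thus $2|E'|\leq v/2+s+O(1)$. This is false, because $t\geq4$ and so $s\leq v/4$.
\end{proof}

\section{Groups with a subgroup of index $2$}\label{sec6}

\begin{prop}\label{index2}
If $G\neq G^2$ and $G$ is not a cyclic $2$-group, then $K_v$ has a $G$-regular $1$-factorization.
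\end{prop}

\begin{proof}
Put $D_0=D\cap G^2$. By Theorem \ref{known}, Lemma \ref{starter} and Corollary \ref{gendih}, we may assume that $4$ divides $v$, that $D_0\neq\emptyset$, and that $G$ is not generalized dihedral. Then $|D_0|\geq|G^2|/4$ by Lemma \ref{inv}(a). In each case we find a $G$-set matched by a set containing $D_0$, which suffices by Lemma \ref{starter}.

\smallskip\noindent
\underline{Case 1:} $|G:G^2|\geq4$.
Take $F$ and $M$ from Lemma \ref{mixing}. If $M\neq G$, all elements of $M\setminus G^2$ are involutions, and they invert $G^2$. Then $|M:G^2|=2$, for otherwise some element would both invert and centralize $G^2$. So $|D\cap M|\geq v/16$, whether or not $M=G$. By Remark \ref{rich} there is a rich set $Q$ with $|Q|\leq v/1000$. Fix an involution $j$, chosen in $M\setminus G^2$ if $M\neq G$.

We claim that $j$ lies in an elementary abelian subgroup $T$ of order $2$ or $4$ such that
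\begin{equation}\label{window}
|D_0|+v/100\leq|G:T|\leq|D|-v/100.
\end{equation}
If $|D|\geq0.51v$, take $T=\langle j\rangle$. So let $|D|<0.51v$. A Sylow $2$-subgroup has more than one involution, since otherwise the involutions of $G$ would form one class, of size at most $v/4$. Hence $j$ lies in a four-group $T$. Lemma \ref{inv}(b) gives $|D|\geq v/3$, so it remains to show that $|D_0|\leq0.24v$.

Suppose not. Then $|G:G^2|=4$ and $\iota(G^2)<0.04$. By Lemma \ref{inv}(b), $G^2$ is abelian. So, in each of the three non-trivial cosets of $G^2$, the proportion of involutions is $0$ or the reciprocal of an integer. At most one of these proportions is $1$, as $G$ is not generalized dihedral. If all three were at least $1/2$, all three cosets would invert a common subgroup of index at most $8$ in $G^2$. This subgroup would have exponent at most $2$, contrary to $\iota(G^2)<0.04$. Therefore $\iota(G)\leq\frac14(0.04+1+\frac12+\frac13)<0.47$, a contradiction. The claim follows.

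Let $\Omega=G/T$, and let $x_0$ be the point $T$. We choose a set $W_0$ of loops as follows.
\begin{itemize}
\item If $|\Omega|$ is odd, then $M$ is transitive. Put the loop of $j$ at $x_0$.
\item If $M$ is not transitive and $|D_0|\equiv2\pmod4$, take $g\in D_0$. Put the loops of $j$ and of $gjg^{-1}=g^2j$ at $x_0$ and $gx_0$. These are distinct points of the same side.
\item Otherwise let $W_0=\emptyset$.
\end{itemize}
Take $W_1$ and $R$ from Proposition \ref{spare}, and put $W=\Omega\setminus W_0$. By \eqref{window} there is a symmetric set $B$ of size $|W|-|W_1|$ with
$$D_0\cup(Q\setminus R)\subseteq B\subseteq D\setminus R.$$
It is rich, and $B\cap M=D_0$ when $M\neq G$. So Proposition \ref{spare} applies, and $\Omega$ is matched by a set containing $D_0$.

\smallskip\noindent
\underline{Case 2:} $M=G^2$ has index $2$, and there is an involution $\tau\notin M$.
The $2$-group $G/M^2$ has only one subgroup of index $2$. So it is cyclic, generated by the image of $\tau$. Hence $M=M^2$. As $M$ has even order, it is not abelian, and Lemma \ref{inv}(b) gives $|D|>v/2$. Choose a symmetric set $B$ of size $v/2$ with $D_0\subseteq B\subseteq D$. It is rich, by Lemmas \ref{inv}(b) and \ref{gowers} applied to $M$. By Proposition \ref{exact}, $G/\langle\tau\rangle$ is matched by $B$.

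\smallskip\noindent
\underline{Case 3:} $M=G^2$ has index $2$ and contains all involutions.
Now $G\setminus M\subseteq D$ and $v/8\leq|D_0|<v/2$.

\smallskip\noindent
\underline{Case 3.a:} $|D_0|<v/3$, and some involution $j$ does not commute with some $g\in M$.
Let $T=\langle j\rangle$ and $F=G\setminus M$. Then \eqref{window} holds, and Remark \ref{rich} shows that $F$ is mixing for $M$ and provides $Q$. Argue as in Case 1, using the loops of $j$ and $gjg^{-1}$ if $|D_0|\equiv2\pmod4$.

\smallskip\noindent
\underline{Case 3.b:} otherwise.
Let $P$ be a Sylow $2$-subgroup and let $j$ be any involution. A $2$-group with only one subgroup of index $2$ is cyclic, so $P\neq G$. The orbit $G/P$ has odd size $t\geq3$. Put the loop of $j$ in it.

If $|P|\leq32$, let $T=P$. In this case $|D_0|\geq v/3$, since otherwise $M$ would have too many involutions for all of them to be central.

If $|P|\geq64$, let $T$ be a subgroup of $M$ of order $32$, and fill $G/P$ at once, as follows. When $|D_0|\equiv2\pmod4$, use an element $g\neq1$ of odd order on an edge avoiding the loop. This is possible because $g$ has no fixed point on $G/P$, and we have $g\in D_0$. Match the remaining points by Lemma \ref{ore}, with $E=G\setminus M$. The lemma applies: any point is sent to any other by $|P|/2\geq32$ elements of $E$, so each point has at most $t/28$ non-neighbours. The number of unused elements of $D_0$ is now divisible by $4$.

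In both situations, let $D'$ be the set of unused elements of $D$, and let $F=D'\setminus M$. By Remark \ref{rich}, $F$ is mixing for $M$, and $D'$ contains disjoint rich sets $Q_1,Q_2$ of size at most $v/1000$. Apply Proposition \ref{spare} to $\Omega_1=G/\langle j\rangle$. Delete the resulting set $R$ from $F$, and apply the proposition again to $\Omega_2=G/T$. We are in case (b), with $W_0=\emptyset$, for $\Omega_1$, and also for $\Omega_2$ if $|P|\geq64$. If $|P|\leq32$, we are in case (a) for $\Omega_2$, and $W_0$ is the loop of $j$.

Split $D'\cap M$ into symmetric sets $B_1$ and $B_2$ such that:
\begin{itemize}
\item $B_i$ contains all but $o(v)$ elements of $Q_i\cap M$;
\item the elements of $B_2$ are tame on $\Omega_2$, and $|B_2|=v/100+O(1)$;
\item $4$ divides $|B_1|$, and hence also $|B_2|$ if $|P|\geq64$.
\end{itemize}
We have $|B_1|+|Q_1|\leq0.492v$ and $|B_2|+|Q_2|\leq v/80$, while $|\Omega_1|=v/2$ and $|\Omega_2|\geq v/32$. The total number of elements of $G\setminus M$ needed in all our orbits is at most $\frac34v-\frac13v$ if $|P|\leq32$, and at most $(\frac12+\frac1{32}+\frac1{64}-\frac18)v$ if $|P|\geq64$. Both numbers are less than $0.43v$.

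So we can enlarge $B_1$ and $B_2$ to disjoint sets of the sizes required by Proposition \ref{spare}, by adding tame elements of $F$ outside the two sets $R$. We do this so that $B_i$ contains all but $o(v)$ elements of $Q_i$. Two applications of that proposition complete the matching.
\end{proof}

\section{Groups without subgroups of index $2$}\label{sec7}

Here the orbit $G/\langle j\rangle$, with $j$ an involution, will be filled last by Proposition \ref{exact}. We first have to find other orbits of the right total size. The difficulty is that every orbit of odd length needs a loop, and $G$ may have few involutions.

The \emph{cost} of a chain of subgroups $H_0\geq H_1\geq\cdots\geq H_r$ is $\sum_i(|H_{i-1}:H_i|-1)$. For the standard facts on simple groups used in the next proof, see \cite[Chapters 2--6]{GLS}.

\begin{lem}\label{simple}
Let $\hat S$ run through quasisimple groups, other than $\SL_2(q)$ with $q$ odd, such that the order of $S=\hat S/Z(\hat S)$ tends to infinity. Then there are a non-central involution $j\in\hat S$ and a chain $S=S_0\geq\cdots\geq S_r$, of cost $\kappa$, such that $|S:S_r|$ is even, $|S_r|\to\infty$, $\kappa=O(\sqrt{|S|})$ and $\kappa+|\Out(S)|\leq|j^{\hat S}|$.
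\end{lem}

\begin{proof}
By the classification, $S$ is alternating or of Lie type, and its Schur multiplier is not exceptional.

If $S=A_n$, take $S_1=A_{n-2}$. A product of four disjoint transpositions lifts to an involution of $\hat S$, which has at least $cn^8$ conjugates.

If $\hat S=\PSL_2(q)$ with $q$ odd, or $\hat S={}^2G_2(q)$, let $S_1$ be a Borel subgroup. Its index is $q+1$ or $q^3+1$. The involutions form one class, of size $q(q\pm1)/2$ or $q^2(q^2-q+1)$, respectively.

In the other cases let $X$ be a long root subgroup, of order $q$. For the types ${}^2B_2$ and ${}^2F_4$, take the centre of a Sylow $2$-subgroup. Let $P=N_S(X)$, a parabolic subgroup, and let $U$ be its unipotent radical. The order formulas give, with an absolute implied constant,
$$|U|\leq|S:P|=O(|U|),\qquad|U|^2\leq|S|,\qquad|\Out(S)|=o(|U|).$$

Let $q$ be odd. By the Bruhat decomposition, $|S:P|$ is congruent modulo $2$ to the size of the orbit of the highest root under the (relative) Weyl group. This orbit is closed under negation, so $|S:P|$ is even. Take $S_1=P$. Let $j$ be the central involution of the subgroup $\SL_2(q)$ of $\hat S$ generated by two opposite long root subgroups. In the algebraic group, $j$ acts as $-1$ exactly on the root spaces of $U/X$ and on their opposites. Hence $|j^{\hat S}|\geq c|U|^2/q^2$, again by the order formulas (see \cite[Section 4.5]{GLS} for the centralizers). Since $|U|\geq q^3$, we get $|j^{\hat S}|\geq c|U|^{4/3}$, which suffices.

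Let $q$ be even. Take $S_1=P$, and let $S_2$ be a Levi complement of $P$. Then $\kappa\leq2|S:P|$. As $|Z(\hat S)|$ is odd, the involutions of $S$ lift to involutions. The long root elements form a class of size $(q-1)|S:P|$, which suffices if $q\geq4$. If $q=2$, then the rank $n$ tends to infinity and $|S:P|=2^{O(n)}$. In this case $S$ contains $\SL_{2b}(2)$ with $b\geq cn$. The involutions $\left(\begin{smallmatrix}I&A\\0&I\end{smallmatrix}\right)$ with $A\in\mathrm{GL}_b(2)$ are all conjugate, and there are at least $2^{b^2-2}$ of them.
\end{proof}

\begin{lem}\label{orbits}
Let $G=G^2$. There are an involution $j$, an integer $\lambda=O(\sqrt v)$ with $0\leq\lambda\leq|j^G|$, and a $G$-set $Y$ such that:
\begin{itemize}
\item[(a)] $|Y|=|D|+\lambda-v/2$;
\item[(b)] every point stabilizer of $Y$ has order at least $10^4$;
\item[(c)] $Y$ has at most $\lambda$ orbits of odd length, and their total length is $o(v)$.
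\end{itemize}
\end{lem}

\begin{proof}
As $G=G^2$ has even order, $4$ divides $v$. So $z=|D|-v/2$ is even, and $z\geq v/7$ by Lemma \ref{inv}(b). Call an integer \emph{good} if it is a sum of even indices of subgroups of order at least $10^4$. Each of the following conditions implies the lemma.
\begin{itemize}
\item[(I)] $z$ is good.
\item[(II)] There are an involution $j$ and a chain $G=H_0\geq\cdots\geq H_r$, of cost $\lambda=O(\sqrt v)$, with $\lambda\leq|j^G|$, $|G:H_r|$ even and $|H_r|\to\infty$.
\end{itemize}
For (I), take $\lambda=0$. For (II), write $z+\lambda=\sum_{i=0}^ra_i|G:H_i|$ with $0\leq a_i<|H_i:H_{i+1}|$ for $i<r$, and let $Y$ have $a_i$ orbits $G/H_i$. The orbits with $i<r$ number at most $\lambda$ and have total length less than $|G:H_r|$.

Let $N$ be a normal subgroup of $G$ which is maximal subject to having even index. Every non-trivial normal subgroup of $\bar G=G/N$ has odd index. So $\bar G$ has a unique minimal normal subgroup $L/N$. The index $u=|G:L|$ is odd, and $L$ contains all involutions of $G$.

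\smallskip\noindent
\underline{Case 1:} $|N|\geq7\log_2v$.
Take a Sylow subgroup of $\bar G$ for each odd prime dividing $|\bar G|$, and a subgroup of index $2$ in a Sylow $2$-subgroup. Their indices are even. By the Chinese Remainder Theorem, every even residue modulo $|\bar G|$ is a sum of multiples of these indices, each multiple being less than $|\bar G|$. Since $|\bar G|$ is itself good, every even integer which is at least $|\bar G|\log_2v$ is good. As $|\bar G|\log_2v\leq v/7$, (I) holds.

From now on we assume that $|N|<7\log_2v$. In particular $|\bar G|\to\infty$.

\smallskip\noindent
\underline{Case 2:} $L/N$ is elementary abelian, of order $2^k$.
Then $L/N$ has a complement of order $u$ in $\bar G$, which acts on it faithfully and irreducibly. So $k\leq u\leq|\mathrm{GL}_k(2)|$, and both $k$ and $u$ tend to infinity. The complement has index $2^k$, and a hyperplane of $L/N$ has index $2u$. Hence every even integer which is at least $2^ku$ is good. If $|N|\geq3$, then $z\geq v/2-v/u\geq v/3\geq2^ku$, and (I) holds.

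Let $|N|\leq2$. The $2$-group $L$ is neither cyclic nor generalized quaternion, so it has an involution $j\notin N$. We have $|j^G|\leq|L|\leq2^{k+1}$. We also have $|j^G|\leq2u$, because $|L:C_L(j)|\leq2$. So $|j^G|\leq2\sqrt v$.

If $|j^G|$ is even, the chain $G\geq C_G(j)$ gives (II). Otherwise $j\in Z(L)$, and irreducibility shows that $L$ is elementary abelian. Then $C_G(j)=LU$ with $|U|$ odd. By Maschke's theorem $L=\langle j\rangle\times L_1$, where $U$ normalizes $L_1$. The chain $G\geq C_G(j)\geq L_1U$ has cost $|j^G|$ and gives (II).

\smallskip\noindent
\underline{Case 3:} $L/N\cong S^k$, with $S$ non-abelian simple.
We have $|N||\Aut(N)|=v^{o(1)}$, so $C_G(N)\not\leq N$. Therefore $L=C_L(N)N$. The derived subgroup $E$ of $C_L(N)$ is a central product of quasisimple groups $E_1,\ldots,E_k$, with $E_i/Z(E_i)\cong S$ and $Z(E)\leq N$. The group $G$ permutes the $E_i$ transitively, so $k$ divides $u$ and is odd.

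Let $H_1=N_G(E_1)$, and let $H_2$ consist of the elements of $H_1$ which induce inner automorphisms on $E_1/Z(E_1)$. The chain $G\geq H_1\geq H_2$ has cost at most $k-1+|\Out(S)|$. Since $H_2$ maps onto $S$, we can continue it by the preimage of any chain in $S$.

\smallskip\noindent
\underline{Case 3.a:} $|S|$ is bounded.
From $v\leq|N||\Aut(S)|^kk!$ we get $k\to\infty$ and $|Z(E)|=O(k\log k)<2^k$. Choose $x_i\in E_i$ mapping to an involution of $S$. There are distinct subsets $I,I'$ of $\{1,\ldots,k\}$ with $\prod_Ix_i^2=\prod_{I'}x_i^2$. Then
$$j=\prod_{i\in I\setminus I'}x_i\prod_{i\in I'\setminus I}x_i^{-1}$$
is an involution. Its image in $S^k$ has $a\geq1$ non-trivial coordinates, so $|j^G|\geq3^ak/a\geq3k$. Continue the chain by the kernel of $H_2\to S$, which has order at least $|S|^{k-1}$. The cost is $k+O(1)$, and (II) holds.

\smallskip\noindent
\underline{Case 3.b:} $|S|\to\infty$, and $E_1$ is not $\SL_2(q)$ with $q$ odd.
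Continue the chain by means of Lemma \ref{simple}, applied to $E_1$. The cost is $O(\sqrt v)$, and it is at most $k-1+|j^{E_1}|\leq k|j^{E_1}|\leq|j^G|$. So (II) holds.

\smallskip\noindent
\underline{Case 3.c:} $E_1\cong\SL_2(q)$, with $q$ odd and $q\to\infty$.
Here $\iota(G)\leq\iota(S)=o(1)$, so $z=(\frac12-o(1))v$. As $u$ is odd, $\bar G$ embeds in $(S\rtimes\Phi)\wr\mathrm{Sym}(k)$, where $\Phi$ is a group of field automorphisms of odd order. The group $S\rtimes\Phi$ acts on $Y_1=\mathrm{PG}(1,q)$ and on $Y_2=\mathrm{PG}(1,q^2)\setminus Y_1$, and $S$ is transitive on both. So $G$ is transitive on $Y_i^k$ and on the union of $k$ copies of $Y_i$, for $i=1,2$. Therefore the integers
$$(q+1)^k,\qquad(q^2-q)^k,\qquad k(q+1),\qquad k(q^2-q)$$
are good.

Let $k=1$. Since $q^2-q\equiv2\pmod{q+1}$, every even integer which is at least $\frac{q-1}2(q^2-q)=|S|-(q^2-q)$ is good. If $G=\SL_2(q)$, then $z=|S|-2$. Otherwise $v\geq4|S|$ and $z\geq|S|$. So (I) holds.

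Let $k\geq3$. Then $v\geq6|S|^k$ and $z\geq2|S|^k$. One of $k(q+1)$ and $k(q^2-q)$ is congruent to $2$ modulo $4$. Subtract from $z$ fewer than $2^k$ copies of it, so as to get a multiple of $2^k$. Now $\gcd((q+1)^k,(q^2-q)^k)=2^k$. So we can subtract fewer than $(\frac{q+1}2)^k$ copies of $(q^2-q)^k$ and get a multiple of $(q+1)^k$. Each of the two steps removes at most $|S|^k$. Hence (I) holds.
\end{proof}

\begin{prop}\label{noindex2}
If $G=G^2$, then $K_v$ has a $G$-regular $1$-factorization.
\end{prop}

\begin{proof}
Take $j$, $\lambda$ and $Y$ from Lemma \ref{orbits}, and put $\Omega=G/\langle j\rangle$. Choose $\lambda$ conjugates of $j$. An involution fixes a point in every orbit of odd length, so we can put the loop of one of these conjugates in each such orbit of $Y$. Put the loops of the others in $\Omega$, where distinct conjugates of $j$ fix distinct points. Let $W_0$ be the set of loops in $\Omega$. By Lemma \ref{orbits}(a), exactly $|D|$ points of $\Omega\sqcup Y$ remain to be covered. Take $Z$ from Proposition \ref{exact}, with $M=G$.

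First fill the orbits of $Y$ of odd length $t\geq3$, one at a time. We use Lemma \ref{ore}, where $E$ is the set of unused elements of $D\setminus Z$. Only $o(v)$ elements are used at this stage, so each set $E'$ in that lemma misses at most $0.34v$ elements of $G$. Each point therefore has at most $0.35t$ non-neighbours, which is less than $(t-1)/2$ if $t\geq5$. If $t=3$, then $G$ acts as a cyclic group of order $3$. So every element which moves a point lies in $D$, and all pairs of points are adjacent.

Next fill the orbits of $Y$ of even length, one at a time, by Lemma \ref{half}. This is possible because at least $|\Omega\setminus W_0|-|Z|=v/2-o(v)$ elements of $D\setminus Z$ are unused at every stage.

The set $B$ of elements of $D$ that are still unused contains $Z$ and has size $|\Omega\setminus W_0|$. It is rich by Lemma \ref{gowers}. By Proposition \ref{exact}, $\Omega\setminus W_0$ is matched by $B$. So $\Omega\sqcup Y$ is matched by a set containing $D$, and Lemma \ref{starter} applies.
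\end{proof}

\section{Proof of Theorems \ref{main} and \ref{C4}}\label{sec8}

\begin{proof}[Proof of Theorem \ref{main}]
``$\Rightarrow$'' This is Theorem \ref{known}(a).\\
``$\Leftarrow$'' If no $v_0$ existed, there would be a sequence of counterexamples with $v\to\infty$. Proposition \ref{index2} excludes infinitely many terms with $G\neq G^2$, and Proposition \ref{noindex2} excludes infinitely many terms with $G=G^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C4}]
``$\Rightarrow$'' A $C_4$-factor exists only if $4$ divides $2m$.\\
``$\Leftarrow$'' Replace each edge $[aH,bH]$ of a $1$-factor on $G/H$ by the $4$-cycle formed by all edges between $aH$ and $bH$. This turns a $G/H$-regular $1$-factorization of $K_m$ into a $G$-regular $C_4$-factorization of $K_{m\times2}$. By Theorem \ref{main}, we are left with the case in which $G/H$ is a cyclic $2$-group.

If $G$ is cyclic, we use the theorem of Pasotti and Pellegrini \cite[Theorem 1.1]{PP2} that $K_{m\times n}$ has a cyclic $C_4$-factorization whenever $m$ and $n$ are even.

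Otherwise $G=\Z_m\times H$. Let $H=\langle z\rangle$, and let $a\in\Z_m$ have order $4$. By \cite{MaR}, a complete multipartite graph whose parts have size divisible by $4$ has a cyclic $1$-factorization. Apply this to $K_{(m/4)\times4}$, with vertex set $G/H$, and replace the edges by $4$-cycles as above. We obtain a $G$-regular $C_4$-factorization of $Cay[G:G\setminus\langle a,z\rangle]$. The remaining edges form the Cayley graphs with connection sets $\{a,a^{-1}\}$, $\{az,a^{-1}z\}$ and $\{a^2,a^2z\}$. Each of these is a $C_4$-factor fixed by $G$.
\end{proof}

\end{document}
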